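\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\wex}{wex}
\DeclareMathOperator{\cro}{cro}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Crossings, Moments and a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Josuat-Verg\`es and Rubey proved formulas of Touchard-Riordan type
  for the distribution of crossings in set partitions and
  permutations, or equivalently for the moments of certain
  $q$-Charlier and $q$-Laguerre polynomials. We give a short,
  self-contained proof of these formulas, and of the general moment
  formula behind them.

  The transfer matrix of the relevant Motzkin paths is, up to a shift,
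  the sum of two bidiagonal matrices $D$ and $E$ with $DE-qED=(1-q)c$.
  This relation alone allows us to invert $1-t(D+E)+ct^2$ by a
  telescoping sum, and the formulas are then read off as coefficients.
  No path decomposition, involution, continued fraction or
  transformation of basic hypergeometric series is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In~\cite{JR}, Josuat-Verg\`es and Rubey count matchings, set
partitions and permutations according to crossings by one common
method. The purpose of this article is to obtain all four of their
formulas by a simpler one. We start by stating them. Throughout,
$[h]_q=1+q+\dots+q^{h-1}$, the $q$-binomial coefficient is written
$\qbin ij$, and $\binom nk=0$ unless $0\le k\le n$.

An \emph{arc} is a pair of integers $(i,j)$ with $i<j$, and two arcs
$(i,j)$ and $(k,l)$ form a \emph{crossing} when $i<k<j<l$. Let
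$\mathcal M_{2n}$ be the set of perfect matchings of $\{1,\dots,2n\}$,
and let $\cro(M)$ count the crossings among the $n$ arcs of $M$.

\begin{theo}[Touchard~\cite{Tou}, Riordan~\cite{Rio}]\label{th:T}
  \[
    \sum_{M\in\mathcal M_{2n}} q^{\cro(M)}
    =\frac1{(1-q)^n}\sum_{k=0}^n(-1)^k
    \left(\tbinom{2n}{n-k}-\tbinom{2n}{n-k-1}\right)q^{\binom{k+1}2}.
  \]
\end{theo}

Let $\Pi_n$ be the set of set partitions of $\{1,\dots,n\}$. The arcs
of $\pi\in\Pi_n$ join consecutive elements of a block. We write
$\cro(\pi)$ for the number of their crossings, and $|\pi|$ for the
number of blocks.

\begin{theo}[Josuat-Verg\`es, Rubey~\cite{JR}]\label{th:C}
  \[
    \sum_{\substack{\pi\in\Pi_n\\|\pi|=k}} q^{\cro(\pi)}
    =\frac1{(1-q)^{n-k}}\sum_{j=0}^{k}\sum_{i=j}^{n-k}(-1)^i
    \left(\tbinom n{k+i}\tbinom n{k-j}
      -\tbinom n{k+i+1}\tbinom n{k-j-1}\right)\qbin ij q^{\binom{j+1}2}.
  \]
\end{theo}

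Ehrenborg and Readdy~\cite{ER} also let an infinite arc leave the
maximum of each block. The resulting statistic $\cro^*(\pi)$ equals
$\cro(\pi)$ plus the number of pairs consisting of an arc $(i,j)$ and
a block maximum $m$ with $i<m<j$.

\begin{theo}[Gould~\cite{Gou}, in the form given in \cite{JR}]\label{th:G}
  \[
    \sum_{\substack{\pi\in\Pi_n\\|\pi|=k}} q^{\cro^*(\pi)}
    =\frac1{(1-q)^{n-k}}\sum_{j=0}^{n-k}(-1)^j\tbinom n{k+j}\qbin{k+j}j.
  \]
\end{theo}

For a permutation $\sigma\in\mathfrak S_n$, let $\wex(\sigma)$ count
the indices $i$ with $\sigma(i)\ge i$. Following Corteel~\cite{Cor},
let $\cro(\sigma)$ count the pairs $(i,k)$ satisfying
$i<k\le\sigma(i)<\sigma(k)$ or $\sigma(i)<\sigma(k)<i<k$.

\begin{theo}[Josuat-Verg\`es~\cite{JV1}; Corteel, Josuat-Verg\`es,
  Prellberg, Rubey~\cite{CJPR}]\label{th:L}
  \begin{multline*}
    \sum_{\sigma\in\mathfrak S_n}y^{\wex(\sigma)}q^{\cro(\sigma)}\\
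    =\frac1{(1-q)^n}\sum_{k=0}^n(-1)^k
    \Bigg(\sum_{j=0}^{n-k}y^j\Big(\tbinom nj\tbinom n{j+k}
      -\tbinom n{j-1}\tbinom n{j+k+1}\Big)\Bigg)
    \Bigg(\sum_{i=0}^k y^iq^{i(k+1-i)}\Bigg).
  \end{multline*}
\end{theo}

It is classical, and easy, that the left hand sides count weighted
Motzkin paths. The difficulty lies in summing the weights.
In~\cite{JR} this is done by extending a path decomposition of
Penaud~\cite{Pen}. One factor is counted with the
Lindstr\"om-Gessel-Viennot lemma. The other is turned by an involution
into a continued fraction, which is evaluated with an identity of
Ismail and Libis followed by Heine's transformation.

Several other routes are known. Josuat-Verg\`es~\cite{JV1,JV2} uses
lattice paths, or normal ordering together with an enumeration of rook
placements. Kim and Stanton~\cite{KS} either specialise a formula for
the Askey-Wilson moments, or combine Penaud's decomposition with
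involutions on doubly striped skew shapes. For Theorem~\ref{th:T}
there are short proofs by Cigler and Zeng~\cite{CZ}, who apply
Chebyshev inversion to an operator and use a formula for $q$-Fibonacci
polynomials, and by Prodinger~\cite{Pro}, who verifies an explicit
expression for the tails of the continued fraction.

Our proof is closest to \cite{CZ} and to the normal ordering approach
of \cite{JV2}. Its contribution is Lemma~\ref{lem:telescope}, a
product form of the normal ordering which is proved by telescoping,
and which we have not found in the literature. The other ingredients
are standard; they are credited where they occur, and proved in full.
The only result we quote is the $q$-binomial theorem, which serves to
expand two products at the very end.

The article has three parts. Section~\ref{sec:histoires} recalls how
crossings lead to Motzkin paths. Section~\ref{sec:telescope} sums the
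weights of these paths for general parameters, and
Section~\ref{sec:special} deduces the four theorems.

\section{Motzkin paths, moments and histoires}
\label{sec:histoires}

A \emph{Motzkin path} goes from height $0$ to height $0$ by steps
$\nearrow$, $\rightarrow$ and $\searrow$, and has no point of negative
height. Give these steps the weights $u_h$, $\beta_h$ and $v_h$ when
they start at height $h$, let the weight of a path be the product over
its steps, and let $\mu_n$ be the total weight of the paths of length
$n$. A path rises from $h-1$ to $h$ as often as it falls from $h$ to
$h-1$, so $\mu_n$ depends only on the $\beta_h$ and on the products
$\lambda_h=u_{h-1}v_h$. Replacing $(\beta_h,\lambda_h)$ by
$(s\beta_h,s^2\lambda_h)$ multiplies $\mu_n$ by $s^n$; we call this
\emph{rescaling by $s$}.

Consider linear operators on the free module with basis
$e_0,e_1,\dots$, the scalars being polynomials over $\mathbb Q$ in all
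our parameters. Write $\ev A$ for the coefficient of $e_0$ in $Ae_0$,
and put $e_{-1}=0$ and $\lambda_0=0$. Expanding a matrix power gives
\begin{equation}\label{eq:J}
  \mu_n=\ev{J^n},\qquad\text{where}\quad
  Je_h=e_{h+1}+\beta_he_h+\lambda_he_{h-1}.
\end{equation}
If $e_h$ is identified with the monic polynomial $P_h$ defined by
$xP_h=P_{h+1}+\beta_hP_h+\lambda_hP_{h-1}$, then $J$ is multiplication
by $x$. Thus $\mu_n$ is the $n$th \emph{moment} of these orthogonal
polynomials.

The next proposition is the method of ``histoires'' of
Flajolet~\cite{Fla} and Viennot~\cite{Vie}; see \cite{KZ} for set
partitions and \cite{FZ,Cor} for permutations. The doubling of points
in its proof can be found in \cite{MV,CJK}.

\begin{prop}\label{prop:histoires}
  For each of the following families of objects on $\{1,\dots,n\}$,
  the total weight is $\mu_n$, computed with the step weights shown.
  \[
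  \renewcommand{\arraystretch}{1.25}
  \begin{array}{ll|ccc}
    \text{objects}&\text{weight}&u_h&\beta_h&v_h\\\hline
    \text{matchings}&q^{\cro(M)}&1&0&[h]_q\\
    \text{set partitions}&y^{|\pi|}q^{\cro(\pi)}&y&y+[h]_q&[h]_q\\
    \text{set partitions}&y^{|\pi|}q^{\cro^*(\pi)}
       &y&yq^h+[h]_q&q^{h-1}[h]_q\\
    \text{permutations}&y^{\wex(\sigma)}q^{\cro(\sigma)}
       &y&y[h+1]_q+[h]_q&[h]_q^2
  \end{array}
  \]
\end{prop}

The rows correspond to the $q$-Hermite, $q$-Charlier, modified
$q$-Charlier and $q$-Laguerre polynomials considered in~\cite{JR}.

\begin{proof}
  We build an arc diagram from left to right, opening each arc at its
  left end and closing it at its right end. A crossing of $(i,j)$ and
  $(k,l)$, with $i<k<j<l$, is counted at the moment $(i,j)$ is closed.
  Closing an arc then contributes a factor $q$ for each arc that was
  opened later and is still open. If $h$ arcs are open, the $h$ ways
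  of closing one therefore have total weight $[h]_q$. The number of
  open arcs will be the height of the path.

  In a matching each point either opens or closes an arc. This gives
  the first row.

  In a set partition each point may close an arc, and may afterwards
  open one. The points closing no arc are the block minima, and
  receive a factor $y$. Hence opening only is a step $\nearrow$ of
  weight $y$, closing only is a step $\searrow$ of weight $[h]_q$, and
  doing neither or both is a step $\rightarrow$ of weight $y$ or
  $[h]_q$. For $\cro^*$, a point opening no arc is a block maximum,
  and receives a further factor $q$ for each arc passing over it.
  There are $h-1$ such arcs if it closes an arc, and $h$ otherwise.
  This gives the second and third rows.

  Given a permutation $\sigma$, join $2i-1$ to $2\sigma(i)$ for each
  $i$. This is a bijection onto the matchings of $\{1,\dots,2n\}$ in
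  which every arc has an odd and an even end. Colour an arc red if its
  left end is odd, that is, if $i\le\sigma(i)$, and blue otherwise.
  The condition $i<k\le\sigma(i)<\sigma(k)$ says exactly that two red
  arcs cross, and $\sigma(i)<\sigma(k)<i<k$ that two blue arcs cross.
  So we count crossings within each colour, and give weight $y$ to red
  arcs. An odd point opens a red arc or closes a blue one, and an even
  point opens a blue arc or closes a red one. If $h$ arcs of each
  colour are open before the points $2m-1$ and $2m$, the possibilities
  for these two points are as follows.
  \begin{center}
    \begin{tabular}{ll|cc}
      $2m-1$&$2m$&weight&open arcs of each colour afterwards\\\hline
      opens red&opens blue&$y$&$h+1$\\
      opens red&closes red&$y[h+1]_q$&$h$\\
      closes blue&opens blue&$[h]_q$&$h$\\
      closes blue&closes red&$[h]_q^2$&$h-1$
    \end{tabular}
  \end{center}
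  Taking $h$ as the height gives the last row.
\end{proof}

\section{A telescoping sum}
\label{sec:telescope}

\subsection{The general formula}
After rescaling, all four families are instances of
\begin{equation}\label{eq:weights}
  \beta_h=d+(a+b)q^h,\qquad \lambda_h=(1-q^h)(c-abq^{h-1}).
\end{equation}
These are the weights of shifted and rescaled Al-Salam-Chihara
polynomials, and the general setting of~\cite{JR}. We write $[t^n]$
for the coefficient of $t^n$.

\begin{theo}\label{th:main}
  For the weights \eqref{eq:weights} we have
  \begin{equation}\label{eq:main}
    \mu_n=[t^n]\,(1-ct^2)(1+dt+ct^2)^nK(t),
  \end{equation}
  where
  \[
    K(t)=\sum_{i\ge0}t^i\,
    \frac{(b-ctq)(b-ctq^2)\cdots(b-ctq^i)}{(1-at)(1-atq)\cdots(1-atq^i)}.
  \]
\end{theo}

\subsection{Two lemmas}
We work with formal power series in a central variable $t$ whose
coefficients are operators. Such a series is invertible if its
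constant term is $1$. The point of the first lemma is that on its
right hand side every $E$ stands to the left of every $D$.

\begin{lem}\label{lem:telescope}
  Suppose that $DE-qED=(1-q)c$, and put $X_i=tD-ct^2q^i$ and
  $Y_i=1-tq^iE$. Then
  \[
    \big(1-t(D+E)+ct^2\big)^{-1}
    =\sum_{i\ge0}Y_0^{-1}\cdots Y_i^{-1}\,X_i\cdots X_1 .
  \]
\end{lem}

\begin{proof}
  Multiplying out, we find
  \[
    Y_{i+1}X_i-X_{i+1}Y_i=t^2q^i\big(DE-qED-(1-q)c\big)=0,
  \]
  and therefore $X_i\cdots X_1Y_0=Y_iX_{i-1}\cdots X_0$. With
  $T_i=Y_0^{-1}\cdots Y_{i-1}^{-1}X_{i-1}\cdots X_0$, this gives
  \[
    Y_0^{-1}\cdots Y_i^{-1}\,X_i\cdots X_1\,(Y_0-X_0)=T_i-T_{i+1}.
  \]
  Since $t^i$ divides $T_i$, the sum over all $i\ge0$ is $T_0=1$.
  Finally, $Y_0-X_0=1-t(D+E)+ct^2$.
\end{proof}

The second lemma is a form of the Chebyshev inverse relation, which
plays the same role in \cite{CZ} and in \cite[Appendix~A]{JR}; compare
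also the extraction of coefficients in~\cite{Pro}. Its proof is the
usual one for Lagrange inversion.

\begin{lem}\label{lem:extract}
  Let $\varphi=1+dt+ct^2$. Every operator $J$ satisfies
  \[
    J^n=[t^n]\,(1-ct^2)\,\varphi^n\,(\varphi-tJ)^{-1}.
  \]
\end{lem}

\begin{proof}
  We have $(\varphi-tJ)^{-1}=\sum_{m\ge0}t^mJ^m\varphi^{-m-1}$ and
  $1-ct^2=\varphi-t\varphi'$. So the right hand side equals
  $\sum_{r=0}^nJ^{n-r}\,[t^r](\varphi^r-t\varphi'\varphi^{r-1})$. The
  term $r=0$ is $J^n$. The other terms vanish, because
  $[t^r]\,t\varphi'\varphi^{r-1}=\frac1r[t^r]\,t(\varphi^r)'=[t^r]\,\varphi^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
The operator in \eqref{eq:J} splits as $J=d+D+E$, where
\[
  De_h=bq^he_h+\lambda_he_{h-1},\qquad Ee_h=e_{h+1}+aq^he_h.
\]
Up to normalisation, these are the matrices of the Matrix Ansatz of
Derrida, Evans, Hakim and Pasquier~\cite{DEHP}, as used in~\cite{JV2}.
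We compute
\begin{align*}
  DEe_h&=bq^{h+1}e_{h+1}+(\lambda_{h+1}+abq^{2h})\,e_h+aq^h\lambda_he_{h-1},\\
  qEDe_h&=bq^{h+1}e_{h+1}+q(\lambda_h+abq^{2h})\,e_h+aq^h\lambda_he_{h-1}.
\end{align*}
As $\lambda_{h+1}-q\lambda_h=(1-q)(c-abq^{2h})$ for all $h\ge0$, it
follows that $DE-qED=(1-q)c$.

Moreover $De_0=be_0$, and for any vector $w$ the coefficient of $e_0$
in $Ew$ is $a$ times that in $w$. Hence $\ev{E^rD^s}=a^rb^s$. Applying
$\ev{\,\cdot\,}$ coefficientwise to the sum in
Lemma~\ref{lem:telescope} thus just replaces $E$ by $a$ and $D$ by
$b$, which gives $K(t)$. Since $1-t(D+E)+ct^2=\varphi-tJ$, we have
shown that
\[
  \ev{(\varphi-tJ)^{-1}}=K(t).
\]
Now apply $\ev{\,\cdot\,}$ to Lemma~\ref{lem:extract}.\qed

\begin{rem}
  The series $K(t)$ is the basic hypergeometric series reached in
  \cite[Proposition~5.2]{JR}. Expanding its terms with \eqref{eq:qbin}
  below gives
  \[
    K(t)=\sum_{r,s,j\ge0}a^rb^s(-c)^jq^{\binom{j+1}2}
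    \qbin{r+s+j}{r}\qbin{s+j}{j}t^{r+s+2j}.
  \]
  For $c=1$ and $d=0$, Equation~\eqref{eq:main} thereby becomes the
  formula for the Al-Salam-Chihara moments of
  \cite[Theorem~6.1.1]{JV2}, as written in \cite[Corollary~2.4]{KS}.
  For $b=0$, the coefficients of $K(t)$ are the $q$-Fibonacci
  polynomials used in~\cite{CZ}.
\end{rem}

\section{Specialising the parameters}
\label{sec:special}

We use the $q$-binomial theorem \cite[Theorem~3.3]{And} in the forms
\begin{equation}\label{eq:qbin}
  \prod_{j=1}^i(1+zq^j)=\sum_{j=0}^iq^{\binom{j+1}2}\qbin ijz^j,
  \qquad
  \prod_{j=0}^i\frac1{1-zq^j}=\sum_{j\ge0}\qbin{i+j}jz^j.
\end{equation}
When $d=1+c$, the trinomial in \eqref{eq:main} factors as
$(1+ct)(1+t)$, and the ordinary binomial theorem gives, for all
integers $r$ and $m$,
\begin{equation}\label{eq:bin}
  [c^rt^{n-m}]\,(1-ct^2)(1+ct)^n(1+t)^n
  =\tbinom nr\tbinom n{r+m}-\tbinom n{r-1}\tbinom n{r+m+1}.
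\end{equation}
In each of the following cases we start from the corresponding row of
Proposition~\ref{prop:histoires}.

\subsection{Matchings}
A path of length $2n$ without level steps has $n$ down steps.
Multiplying the weight of each by $1-q$ gives \eqref{eq:weights} with
$(a,b,c,d)=(0,0,1,0)$. Hence
\[
  (1-q)^n\sum_{M\in\mathcal M_{2n}}q^{\cro(M)}
  =[t^{2n}]\,(1-t^2)(1+t^2)^{2n}\sum_{k\ge0}(-1)^kq^{\binom{k+1}2}t^{2k},
\]
which is Theorem~\ref{th:T}.

\subsection{Set partitions}
Rescaling by $1-q$ gives \eqref{eq:weights} with $a=0$, $b=-1$,
$c=y(1-q)$ and $d=1+c$. The left hand side of \eqref{eq:main} is then
$\sum_{\pi\in\Pi_n}c^{|\pi|}(1-q)^{n-|\pi|}q^{\cro(\pi)}$, and
\[
  K(t)=\sum_{i\ge0}(-t)^i\prod_{j=1}^i(1+ctq^j)
  =\sum_{0\le j\le i}(-1)^iq^{\binom{j+1}2}\qbin ijc^jt^{i+j}.
\]
Regard $c$ and $q$ as the independent variables, and take the
coefficient of $c^k$ in \eqref{eq:main}. By \eqref{eq:bin} with
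$r=k-j$ and $m=i+j$, the monomial $c^jt^{i+j}$ contributes
\[
  \tbinom n{k-j}\tbinom n{k+i}-\tbinom n{k-j-1}\tbinom n{k+i+1},
\]
which is zero if $j>k$ or $i>n-k$. This proves Theorem~\ref{th:C}.

\subsection{Set partitions, modified crossings}
Rescaling by $1-q$ gives \eqref{eq:weights} with $a=-1$, $b=y(1-q)$,
$c=0$ and $d=1$. Therefore
\[
  \sum_{\pi\in\Pi_n}b^{|\pi|}(1-q)^{n-|\pi|}q^{\cro^*(\pi)}
  =[t^n]\,(1+t)^n\sum_{k\ge0}\frac{b^kt^k}{(1+t)(1+tq)\cdots(1+tq^k)}.
\]
By \eqref{eq:qbin}, the coefficient of $b^k$ on the right is
$\sum_{j=0}^{n-k}(-1)^j\binom n{k+j}\qbin{k+j}j$. This proves
Theorem~\ref{th:G}.

\subsection{Permutations}
Rescaling by $1-q$ gives \eqref{eq:weights} with $a=-1$, $b=-yq$,
$c=y$ and $d=1+y$. Now $b-ctq^j=-yq(1+tq^{j-1})$, so in each term of
$K(t)$ all factors of the denominator cancel except the last:
\[
  K(t)=\sum_{i\ge0}\frac{(-yqt)^i}{1+tq^i}
  =\sum_{k\ge0}(-t)^k\sum_{i=0}^ky^iq^{i(k+1-i)}.
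\]
Inserting this into \eqref{eq:main}, and using \eqref{eq:bin} with
$r=j$ and $m=k$, we obtain Theorem~\ref{th:L}.

\section{Conclusion}

Each of the four formulas is a coefficient of the single product
\eqref{eq:main}. The ordinary binomial coefficients come from
Lemma~\ref{lem:extract}, which holds for any operator. The $q$-series
comes from Lemma~\ref{lem:telescope}, that is, from reading the
commutation relation as $X_{i+1}Y_i=Y_{i+1}X_i$. These two lemmas take
the place of the path decomposition in \cite{JR} and of the
enumeration of both its factors. The argument is algebraic, and does
not provide the bijective explanations found in \cite{Pen,JR,KS}.

\end{document}
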